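\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\renewcommand{\b}{\mathbf b}
\newcommand{\hb}{\widehat{\mathbf b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp $L^p$ Regularity of Invariant Measures for Diffusion Processes\\ on RCD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an invariant probability measure $\mu=\rho m$ of $\frac12\Delta+\b$ on an RCD$(0,\infty)$ space, the inequality
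$\|\nabla\log\rho-\b\|_{L^p(\mu)}\le(p^*-1)\|\b\|_{L^p(\mu)}$, $p^*=\max\{p,\frac p{p-1}\}$,
is proved for all $1<p<\infty$, together with a weak type estimate for $p=1$. The constants are optimal. Already in the Euclidean space, this answers the question whether the Bogachev--R\"ockner estimate has an analogue for $p\neq2$. Negative curvature bounds are allowed if the diameter is finite. We also obtain the optimal logarithmic integrability of $\rho$ for all $p\ge1$.
\end{abstract}

\tableofcontents

\section{Introduction}
The equilibrium states of a diffusion process with generator $L=\frac12\Delta+\b$ on a metric measure space $(X,d,m)$ are probability measures $\mu=\rho m$ solving
\begin{align}\label{eq:inv}
\int_X\Bigl(\frac12\Delta\phi+\la\b,\nabla\phi\ra\Bigr)d\mu=0\quad\text{for all test functions }\phi .
\end{align}
If the process is reversible, then $\nabla\log\rho=2\b$. In general, $\hb=\nabla\log\rho-\b$ is the drift of the time-reversed process, and the regularity problem for \eqref{eq:inv} asks how much of the integrability of $\b$ passes to $\hb$.

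In the Euclidean space, Bogachev--R\"ockner \cite{BR95} proved that
\begin{align}\label{eq:BR}
\|\nabla\log\rho\|_{L^2(\mu)}\le2\|\b\|_{L^2(\mu)}.
\end{align}
Bounds in $L^p(\mu)$ with $p>2$ have been obtained under additional conditions on the drift: see Metafune--Pallara--Rhandi \cite{MPR05} and Bogachev--Krylov--R\"ockner--Shaposhnikov \cite{BKRS}. Bogachev--Popova--Shaposhnikov \cite{BPS} showed that there is no such bound in $L^1(\mu)$. The following question was left open in \cite{BPS}, and again in Bogachev--Kosov--Shaposhnikov \cite{BKS}:
\begin{itemize}
\item[(Q1)] does \eqref{eq:BR} have an analogue in $L^p(\mu)$ for $1<p<\infty$?
\end{itemize}
On spaces with synthetic lower Ricci curvature bounds, the regularity of $\rho$ was studied by Suzuki \cite{Suz}. For RCD$(K,\infty)$ spaces with $K>0$ or with finite diameter, he proved that $\rho\in W^{1,2}$ provided that $\rho$ and $|\b|\rho$ are known to lie in $L^2(m)$ (\cite[Theorem 5.2]{Suz}). For RCD$(K,N)$ spaces with $K>0$ and $2<N<\infty$, he proved that $|\b|\in L^N(\mu)$ implies $\rho\in W^{1,2}\cap L^q$ for all $q<\infty$, and that $\rho$ is bounded if $|\b|\in L^p(\mu)$ with $p>N$ (\cite[Theorem 5.4]{Suz}).

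The main result of this paper, Theorem \ref{thm:main}, answers (Q1) on every RCD$(0,\infty)$ space, with no a priori information on $\rho$. If $1<p<\infty$ and $|\b|\in L^p(\mu)$, then $\rho^{1/p}\in W^{1,p}$ and
\begin{align}\label{eq:main}
\|\nabla\log\rho-\b\|_{L^p(\mu)}\le(p^*-1)\|\b\|_{L^p(\mu)},\qquad p^*=\max\Bigl\{p,\frac p{p-1}\Bigr\}.
\end{align}
In particular, $\|\nabla\rho^{1/p}\|_{L^p(m)}\le\|\b\|_{L^p(\mu)}$ for all $p\ge2$. For $p=1$ we obtain a weak type estimate with constant $2$. The constants $p^*-1$ and $2$ are optimal. Theorem \ref{thm:neg} treats $K<0$ with finite diameter, so that all spaces in the regularity theorems of \cite{Suz} are covered. When $K<0$ and $p\ne2$, no bound independent of both the diameter and $N$ is possible (Example \ref{ex:neg}). In finite dimensions, the exponent $N$ required in \cite{Suz} for $\rho\in W^{1,2}$ is lowered to the optimal value $(N+2)/2$, and boundedness for $p>N$ is improved to $W^{1,p}$ and H\"older regularity (Corollary \ref{cor:N}).

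Our second result concerns the integrability of $\rho$ when $K>0$ and $N=\infty$. In the smooth setting, $\rho\log^\alpha(1+\rho)$ is known to be integrable for $\alpha<1/4$ if $|\b|\in L^1(\mu)$ (Bogachev--Shaposhnikov--Shaposhnikov \cite{BSS}, who suggested that $1/2$ might be reached), and for $\alpha<\min\{2,(p+2)/4\}$ if $|\b|\in L^p(\mu)$ with $p>2$ (\cite{BKS}). This leads to the question:
\begin{itemize}
\item[(Q2)] what is the largest $\alpha$ for a given $p$?
\end{itemize}
Theorem \ref{thm:log} shows that the answer is $\alpha=p/2$ for all $p\ge1$, the endpoint included.

We comment on the method and its sources. Linearizing \eqref{eq:main} at a constant density in the plane gives the bound $p^*-1$ for the Beurling--Ahlfors transform. This is Iwaniec's conjecture, recently proved by Agazzi et al.\ \cite{A26}. We do not use that theorem, and we claim no novelty for the linear inequality or for the linear steps of our argument. The difficulty in \eqref{eq:main} is that it is an estimate with the weight $\rho^{1-p}$, which depends on the solution and need not satisfy any Muckenhoupt condition. From Ouyang--Spector--Stockdale \cite{OSS} we take the idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem; see also \cite{CJLL,Ouh} for manifolds and magnetic operators. The new step is a vector-valued obstacle problem in which \emph{the obstacle is the unknown density itself}. Its solution replaces $(\rho,\b)$ by a pair with bounded drift, to which the argument behind \eqref{eq:BR} applies. The optimal constants then come from special functions of Burkholder \cite{Bur}, in the form used by \v Sver\'ak and by Baernstein--Montgomery-Smith \cite{BM}.

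\section{Notation and Preliminary Results}
\subsection{RCD Spaces}
Throughout, $(X,d,m)$ is an RCD$(K,\infty)$ space \cite{AGS,AGMR}. The measure $m$ has full support and is finite on bounded sets; $m(X)=\infty$ is allowed. The space $(X,d)$ is a length space. We write $K_-=\max\{-K,0\}$, and $B_n$ for the ball of radius $n$ about a fixed point. The norms of $L^p(m)$ and $L^p(\mu)$ are denoted by $\|\cdot\|_p$ and $\|\cdot\|_{p,\mu}$, and the inner product of $L^2(m)$ by $(\cdot,\cdot)$, also for vector fields.

We use the calculus of Gigli \cite{Gig}: the modules $L^p(TX)$, $p\in\{0\}\cup[1,\infty]$, with pointwise inner product $\la\cdot,\cdot\ra$, and the gradient $\nabla:W^{1,2}\to L^2(TX)$. The gradient obeys the chain rule and is local, that is, $\nabla f=\nabla g$ a.e.\ on $\{f=g\}$. Its adjoint is denoted by $\delta=-\mathrm{div}$, and $\Delta=-\delta\nabla$.

The heat semigroup $P_t=e^{t\Delta}$ is given by symmetric Markov kernels $P_t(x,\cdot)\ll m$. Set
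$$a(t)=2\int_0^te^{2Ks}ds,\qquad\text{so that}\quad a(t+\tau)=e^{2K\tau}a(t)+a(\tau).$$
The following facts are used for $t>0$.
\begin{itemize}
\item[(H1)] $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ for $f\in W^{1,2}$, and $\mathrm{Lip}(P_tf)\le a(t)^{-1/2}\|f\|_\infty$ for bounded $f$ (\cite{AGS,AGMR,Sav}).
\item[(H2)] For $x,z\in X$, there is a coupling of $P_t(x,\cdot)$ and $P_t(z,\cdot)$ concentrated on pairs at distance at most $e^{-Kt}d(x,z)$ (Savar\'e \cite{Sav}).
\item[(H3)] Wang's Harnack inequality: $(P_t\sqrt f(x))^2\le P_tf(y)\exp\{d(x,y)^2/a(t)\}$ for bounded Borel $f\ge0$ and $x,y\in X$ (Li \cite{Li}).
\end{itemize}
We also need a standard compactness property.

\begin{lem}\label{lem:cpt}
Every bounded sequence in $W^{1,2}$ has a subsequence converging $m$-a.e.\ and weakly in $W^{1,2}$.
\end{lem}
\begin{proof}
Let $\{f_n\}$ be the sequence and $h_n=\arctan f_n$. Along a subsequence, $h_n\to h$ weakly in $W^{1,2}$ and weakly$^*$ in $L^\infty$. Hence $P_th_n\to P_th$ pointwise and boundedly. Since $\|f-P_tf\|_2\le\sqrt t\|\nabla f\|_2$ for $f\in W^{1,2}$, it follows that $h_n\to h$ in $L^2$ on every ball. A further subsequence converges a.e.
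\end{proof}

\subsection{Heat Flow on Vector Fields}
Let $A$ be the Hodge Laplacian of \cite[\S3.5]{Gig}, regarded as a non-negative self-adjoint operator on $L^2(TX)$. By its definition, $\mathcal D(A)\subset\mathcal D(\delta)$ and $\|\delta U\|_2^2\le(AU,U)$. Moreover,
\begin{align}\label{eq:HSU}
e^{-tA}\nabla f=\nabla P_tf,\qquad|e^{-tA}V|\le e^{-Kt}P_t|V|,\qquad f\in W^{1,2},\ V\in L^2(TX),
\end{align}
and $e^{-tA}$ extends to a strongly continuous semigroup on $L^p(TX)$, $1\le p<\infty$, of norm at most $e^{-Kt}$. The commutation relation is in \cite[\S3.6]{Gig}. The inequality in \eqref{eq:HSU} and the extension are due to Braun \cite{Bra}.

\subsection{Sobolev Spaces and Approximate Gradients}
Let $1\le p<\infty$. We write $f\in W^{1,p}$ if there are Lipschitz functions $f_n$ with bounded support such that $f_n\to f$ in $L^p$ and $\nabla f_n$ converges in $L^p(TX)$. The limit depends only on $f$ and is denoted by $\nabla f$. For $p>1$ this is the usual Sobolev space (see \cite{GH,AH}).

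\begin{lem}\label{lem:W1p}
If $1<p<\infty$, $f\in W^{1,1}$ and $f,|\nabla f|\in L^p$, then $f\in W^{1,p}$.
\end{lem}
\begin{proof}
By smooth truncation, we may assume that $f$ and its $W^{1,1}$-approximations $f_n$ are uniformly bounded. Then $f_n\to f$ in $L^2$, so $P_tf_n\to P_tf$ in $W^{1,2}$, and \eqref{eq:HSU} gives $\nabla P_tf=e^{-tA}\nabla f$. Thus the Lipschitz functions $P_tf$ converge to $f$ in $L^p$ together with their gradients as $t\to0$. It remains to multiply them by cut-off functions.
\end{proof}

For $\b$ only in $L^1(\mu)$, the density need not belong to $W^{1,1}$ (\cite{BPS}), so a weaker notion is needed.

\begin{defn}
A function $f$ is \emph{approximately differentiable} if for every $\e>0$ there is $v\in W^{1,2}$ with $m(f\neq v)<\e$. By locality, there is then a unique $\nabla f\in L^0(TX)$ such that $\nabla f=\nabla v$ a.e.\ on $\{f=v\}$ for every $v\in W^{1,2}$. It vanishes a.e.\ on $\{f=0\}$.
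\end{defn}

\subsection{Invariant Measures and the Resolvent Equation}
Recall that $\mathrm{TestF}(X)=\{\phi\in\mathcal D(\Delta)\cap L^\infty:|\nabla\phi|\in L^\infty,\ \Delta\phi\in W^{1,2}\}$.

\begin{defn}\label{def:inv}
Let $\b\in L^0(TX)$. A probability measure $\mu=\rho m$ is \emph{invariant for $\b$} if $|\b|\in L^1(\mu)$ and \eqref{eq:inv} holds for all $\phi\in\mathrm{TestF}(X)$ with $\Delta\phi\in L^\infty$.
\end{defn}

Fix $\kappa>K_-$. For $F\in L^2(TX)$ and $g\in L^2$, let $R(F,g)$ be the unique $r\in W^{1,2}$ such that
\begin{align}\label{eq:R}
\int_X\la\nabla r-2F,\nabla\phi\ra dm=\kappa\int_X(g-r)\phi\,dm,\qquad\forall\phi\in W^{1,2}.
\end{align}

\begin{lem}\label{lem:R}
There is $C_0=C_0(\kappa,K)$ such that
\begin{align}\label{eq:Rbd}
\|R(F,g)\|_{W^{1,2}}\le C_0(\|F\|_2+\|g\|_2),\qquad\|R(F,g)\|_1\le C_0\|F\|_1+\|g\|_1 .
\end{align}
Hence $R$ extends to a bounded linear map $L^1(TX)\times L^1\to L^1$. If $\rho m$ is invariant for $\b$, then $\rho=R(\rho\b,\rho)$.
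\end{lem}
\begin{proof}
The first bound follows by taking $\phi=r$. For $h\in L^2$, the choice $\phi=\phi_h:=(\kappa-\Delta)^{-1}h$ gives
\begin{align}\label{eq:dual}
\int_XR(F,g)h\,dm=\int_X\bigl(2\la F,\nabla\phi_h\ra+\kappa g\phi_h\bigr)dm .
\end{align}
If $h$ is also bounded, then $\kappa|\phi_h|\le\|h\|_\infty$, and (H1) gives $|\nabla\phi_h|\le\|h\|_\infty\int_0^\infty e^{-\kappa t}a(t)^{-1/2}dt$. This proves the second bound, and \eqref{eq:dual} extends to $L^1$ data for such $h$. If $h\in W^{1,2}\cap L^\infty$, then $\phi_h$ is admissible in \eqref{eq:inv}, because $\Delta\phi_h=\kappa\phi_h-h$. Comparing \eqref{eq:inv} with \eqref{eq:dual}, we get $\int\rho h\,dm=\int R(\rho\b,\rho)h\,dm$ for all these $h$.
\end{proof}

\section{Truncation of Drifts}\label{sec:trunc}
In this section, $\kappa>K_-$ is fixed and $\|U\|_{\mathcal H}^2=((A+\kappa)U,U)$. Thus
\begin{align}\label{eq:H}
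\|\delta U\|_2^2+\kappa\|U\|_2^2\le\|U\|_{\mathcal H}^2,\qquad U\in\mathcal D(A).
\end{align}
The next proposition modifies a solution of \eqref{eq:R} on a set $\Omega$, so that the new density $\sigma$ has a drift $G/\sigma$ bounded by $\lambda$.

\begin{prop}\label{prop:trunc}
Let $F\in L^1(TX)\cap L^2(TX)$, $0\le g\in L^1\cap L^2$, $r=R(F,g)$ and $\lambda>0$. Then there are $0\le\sigma\in L^1\cap W^{1,2}$, a vector field $G$ and a Borel set $\Omega$ such that
\begin{itemize}
\item[(i)] $|G|\le\lambda\sigma$ and $\sigma=R(G,g)$;
\item[(ii)] $\sigma=r$ a.e.\ on $\Omega^c$, and $\int_\Omega\sigma\,dm=\int_\Omega r\,dm$;
\item[(iii)] $\lambda\int_\Omega\sigma\,dm+\int_{\Omega^c}|F-G|\,dm\le\int_\Omega|F|\,dm$.
\end{itemize}
\end{prop}

Two lemmas are needed for the proof. Part (c) of the first is an integrated form of Kato's inequality.

\begin{lem}\label{lem:Kato}
Let $U\in\mathcal D(A)$, $V=(A+\kappa)U$ and $\Omega=\{|U|>0\}$. Assume $|V|\in L^1$. Then
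\begin{itemize}
\item[(a)] $R(V,0)=2\delta U$ and $\int_X\delta U\,dm=0$;
\item[(b)] $\delta U=0$ a.e.\ on $\Omega^c$;
\item[(c)] $\int_{\Omega^c}|V|\,dm\le\int_\Omega\la V,U/|U|\ra dm$.
\end{itemize}
\end{lem}
\begin{proof}
The semigroup $S_t=e^{-t(A+\kappa)}$ has norm at most $e^{-(\kappa+K)t}$ on $L^1(TX)$, and $\kappa+K>0$. Hence $U=\int_0^\infty S_tV\,dt\in L^1(TX)$.

(a) For $h\in W^{1,2}$, \eqref{eq:HSU} gives $(A+\kappa)^{-1}\nabla h=\nabla\phi_h$. By \eqref{eq:dual},
$$2(U,\nabla h)=2(V,\nabla\phi_h)=(R(V,0),h).$$
So $2\delta U=R(V,0)\in L^1$. Taking $h=(1-d(\cdot,B_n)/n)_+$ and letting $n\to\infty$ yields $\int\delta U\,dm=0$.

(b) By \eqref{eq:HSU}, $(|U|-P_t|U|,|U|)\le(U-e^{Kt}e^{-tA}U,U)=O(t)$ as $t\to0$. Therefore $|U|\in W^{1,2}$. Let $\chi_\e=(1-|U|/\e)_+$ and $\phi\in W^{1,2}\cap L^\infty$. Then
$$\Bigl|\int_X\phi\chi_\e\,\delta U\,dm\Bigr|=\bigl|(U,\nabla(\phi\chi_\e))\bigr|\le\int_{\{0<|U|<\e\}}\Bigl(|U||\nabla\phi|+|\phi|\bigl|\nabla|U|\bigr|\Bigr)dm .$$
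Letting $\e\to0$, we obtain $\int_{\Omega^c}\phi\,\delta U\,dm=0$ for all such $\phi$.

(c) We have $(U-S_tU)/t=t^{-1}\int_0^tS_sV\,ds\to V$ in $L^1(TX)$. Thus $\|U-tV\|_1\le\|S_tU\|_1+o(t)\le\|U\|_1+o(t)$. The quotient $(|U-tV|-|U|)/t$ is dominated by $|V|$, equals $|V|$ on $\Omega^c$, and tends to $-\la V,U/|U|\ra$ on $\Omega$. Dominated convergence gives (c).
\end{proof}

\begin{lem}\label{lem:obs}
Let $F\in L^1(TX)\cap L^2(TX)$ and $0\le\psi\in L^1\cap L^2$. There is a unique $U=U_\psi\in\mathcal D(A)$ such that $G=G_\psi:=F-(A+\kappa)U$ satisfies
\begin{align}\label{eq:compl}
|G|\le\psi,\qquad\la G,U\ra=\psi|U|\qquad\text{a.e.}
\end{align}
With $\Omega=\{|U|>0\}$, the function $R(F,0)-R(G,0)=2\delta U$ vanishes a.e.\ on $\Omega^c$ and has integral zero. Furthermore,
\begin{gather}
\int_\Omega\psi\,dm+\int_{\Omega^c}|F-G|\,dm\le\int_\Omega|F|\,dm,\qquad\|G\|_1\le\|F\|_1,\label{eq:L1}\\
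\|U_\psi\|_{\mathcal H}\le\kappa^{-1/2}\|F\|_2,\qquad\|U_\psi-U_{\psi'}\|_{\mathcal H}^2\le\int_X(\psi'-\psi)(|U_\psi|-|U_{\psi'}|)\,dm.\label{eq:mono}
\end{gather}
\end{lem}
\begin{proof}
Let $G$ minimize the continuous convex functional $((A+\kappa)^{-1}(F-G),F-G)$ on the closed bounded convex set $\{|G|\le\psi\}\subset L^2(TX)$, and put $U=(A+\kappa)^{-1}(F-G)$. Minimality gives $(U,G'-G)\le0$ whenever $|G'|\le\psi$. The choice $G'=\1_\Omega\psi U/|U|$ proves \eqref{eq:compl}.

For any solutions of \eqref{eq:compl},
$$\|U_\psi\|_{\mathcal H}^2=(F-G_\psi,U_\psi)\le(F,U_\psi),\qquad\|U_\psi-U_{\psi'}\|^2_{\mathcal H}=(G_{\psi'}-G_\psi,U_\psi-U_{\psi'}).$$
Together with \eqref{eq:H} and \eqref{eq:compl}, these imply \eqref{eq:mono}, and hence uniqueness.

By \eqref{eq:compl}, $G=\psi U/|U|$ on $\Omega$. The assertions on $\delta U$ and the first inequality in \eqref{eq:L1} now follow from Lemma \ref{lem:Kato} with $V=F-G$. The second inequality follows from the first, since $|G|\le|F|+|F-G|$ on $\Omega^c$.
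\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trunc}]
For $0\le\sigma\in L^1\cap L^2$, define
$$\mathcal T\sigma=R(G_{\lambda\sigma},g)_+=(r-2\delta U_{\lambda\sigma})_+ .$$
Put $M_1=C_0\|F\|_1+\|g\|_1$, $M_2=\|r\|_2+2\kappa^{-1/2}\|F\|_2$ and $M_3=C_0(\lambda M_2+\|g\|_2)$. The set
$$\mathcal C=\{\sigma\in W^{1,2}:\ \sigma\ge0,\ \|\sigma\|_1\le M_1,\ \|\sigma\|_2\le M_2,\ \|\sigma\|_{W^{1,2}}\le M_3\}$$
is non-empty, convex and closed in $L^2$. We have $\mathcal T(\mathcal C)\subset\mathcal C$. Indeed, the $L^1$ bound follows from \eqref{eq:Rbd} and \eqref{eq:L1}, the $L^2$ bound from \eqref{eq:H} and \eqref{eq:mono}, and the $W^{1,2}$ bound from \eqref{eq:Rbd} and $|G_{\lambda\sigma}|\le\lambda\sigma$.

Suppose that $\sigma_n\in\mathcal C$ and $\sigma_n\to\sigma$ a.e. Then $\sigma_n\to\sigma$ weakly in $L^2$, so $\sigma\in\mathcal C$. By \eqref{eq:mono},
$$\|U_{\lambda\sigma_n}-U_{\lambda\sigma}\|_{\mathcal H}^2\le\lambda\|(\sigma-\sigma_n)_+\|_2\|U_{\lambda\sigma_n}\|_2+\lambda\int_X|\sigma-\sigma_n||U_{\lambda\sigma}|\,dm .$$
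The first term tends to zero because $(\sigma-\sigma_n)_+\le\sigma$ and $\|U_{\lambda\sigma_n}\|_2$ is bounded. The second does so because $|\sigma-\sigma_n|\to0$ weakly in $L^2$. By \eqref{eq:H}, $\mathcal T\sigma_n\to\mathcal T\sigma$ in $L^2$. In view of Lemma \ref{lem:cpt}, $\mathcal T$ is therefore $L^2$-continuous on $\mathcal C$ with relatively compact image. Schauder's theorem gives a fixed point $\sigma$.

Let $G$ and $\Omega$ correspond to $\psi=\lambda\sigma$, and let $s=R(G,g)$, so that $\sigma=s_+$. Then $G=0$ on $\{s<0\}$. Testing \eqref{eq:R} for $s$ with $s\wedge0$, we find
$$\|\nabla(s\wedge0)\|_2^2+\kappa\|s\wedge0\|_2^2=\kappa(g,s\wedge0)\le0.$$
Hence $\sigma=s$, which is (i). Assertions (ii) and (iii) are contained in Lemma \ref{lem:obs}.
\end{proof}

A constant obstacle gives a Lusin type property for integrable data.

\begin{lem}\label{lem:Lusin}
Let $F\in L^1(TX)$, $g\in L^1$, $J=\|F\|_1+\|g\|_1$ and $\lambda>0$. Then there is $v\in W^{1,2}$ with
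$$m\bigl(v\ne R(F,g)\bigr)\le J/\lambda,\qquad\|v\|_{W^{1,2}}^2\le C(\kappa,K)\lambda J .$$
\end{lem}
\begin{proof}
Let $F_k=\1_{\{|F|\le k\}}F$ and $g_k=\1_{\{|g|\le k\}}g$. Apply Lemma \ref{lem:obs} to $F_k$ and $\psi=\lambda\1_{B_k}$. We obtain $G_k$ and $\Omega_k$ such that $\|G_k\|_2^2\le\lambda\|F\|_1$, $m(\Omega_k\cap B_k)\le\|F\|_1/\lambda$, and $R(G_k,0)=R(F_k,0)$ on $\Omega_k^c$.

Let $z_k$ be the truncation of $R(0,g_k)$ to $[-\lambda,\lambda]$. By \eqref{eq:Rbd}, $m(z_k\neq R(0,g_k))\le\|g\|_1/\lambda$. Testing \eqref{eq:R} with $z_k$ gives $\|\nabla z_k\|_2^2+\kappa\|z_k\|_2^2\le\kappa\lambda\|g\|_1$.

Thus $v_k=R(G_k,0)+z_k$ satisfies $\|v_k\|^2_{W^{1,2}}\le C\lambda J$, and $E_k=B_k\cap\{v_k\ne R(F_k,g_k)\}$ has measure at most $J/\lambda$. Along a subsequence, $v_k\to v$ a.e.\ and weakly in $W^{1,2}$, and $R(F_k,g_k)\to R(F,g)$ a.e. Then $\{v\neq R(F,g)\}\subset\liminf E_k$ up to a null set, and Fatou's lemma completes the proof.
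\end{proof}

\section{Integrability of Invariant Measures}
In this section, (Q2) is answered. The result is used in Section \ref{sec:reg} only for $K<0$.

\begin{thm}\label{thm:log}
Let $(X,d,m)$ be an RCD$(K,\infty)$ space with $m(X)=1$, and let $\mu=\rho m$ be invariant for $\b$. Assume that $|\b|\in L^p(\mu)$ with $1\le p<\infty$.
\begin{itemize}
\item[(i)] If $K>0$, then
$$\Bigl(\int_X\rho\log^{p/2}(e^p+\rho)\,dm\Bigr)^{1/p}\le\sqrt{p+1}+\frac\pi{\sqrt K}\|\b\|_{p,\mu}.$$
\item[(ii)] If $\mathrm{diam}(X)\le D$, then for every $t>0$ the same quantity is at most
$$\sqrt{p+1}+\frac D{\sqrt{a(t)}}+2\|\b\|_{p,\mu}\int_0^t\frac{ds}{\sqrt{a(s)}} .$$
\end{itemize}
\end{thm}

\begin{rem}
Harnack inequalities and the concavity of $\log^{p/2}$ at infinity are also the tools of \cite{BSS,BKS}, where they are used to estimate $P_t\rho$. Here they produce a Lipschitz supersolution of the heat equation, which is inserted directly into \eqref{eq:inv}. For the commutation of $P_t$ with infimum convolutions behind the next lemma, see Bakry--Gentil--Ledoux \cite{BGL}.
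\end{rem}

Fix $M>0$ and a Borel version of $f=e^p+\rho\wedge M$. Set $h_0=\sqrt{\log f}$ and
$$h_t(x)=\inf_{y\in X}\Bigl(\log P_tf(y)+\frac{d(x,y)^2}{a(t)}\Bigr)^{1/2},\qquad t>0.$$
Then $\sqrt p\le h_t\le\sqrt{\log P_tf}$ and $\mathrm{Lip}(h_t)\le a(t)^{-1/2}$.

\begin{lem}\label{lem:super}
$P_\tau(h_t^p)\le h_{t+\tau}^p$ for all $t\ge0$ and $\tau>0$.
\end{lem}
\begin{proof}
The function $v\mapsto(2\log v)^{p/2}$ is increasing and concave on $[e^{p/2},\infty)$. By Jensen's inequality, it suffices to show that $P_\tau(e^{h_t^2/2})\le e^{h_{t+\tau}^2/2}$. For $t=0$ this is (H3).

Let $t>0$ and $x,y,z\in X$. Integrate the inequality $e^{h_t^2(x')/2}\le\sqrt{P_tf(z')}\,e^{d(x',z')^2/2a(t)}$ against the coupling of $P_\tau(x,\cdot)$ and $P_\tau(z,\cdot)$ given by (H2), and then apply (H3). This gives
$$P_\tau(e^{h_t^2/2})(x)\le\sqrt{P_{t+\tau}f(y)}\,\exp\Bigl\{\frac{d(x,z)^2}{2e^{2K\tau}a(t)}+\frac{d(z,y)^2}{2a(\tau)}\Bigr\}.$$
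In a length space, the infimum of the exponent over $z$ is $d(x,y)^2/2a(t+\tau)$. It remains to take the infimum over $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Fix $t>0$ and let $n(\tau)=\int P_\tau(h_t^p)\,d\mu$. The function $\int_0^\tau P_s(h_t^p)\,ds$ is admissible in \eqref{eq:inv}, as its Laplacian is $P_\tau(h_t^p)-h_t^p$. Hence
$$n(\tau)-n(0)=-2\int_0^\tau\int_X\la\b,\nabla P_s(h_t^p)\ra d\mu\,ds .$$
By (H1) and Jensen's inequality, $|\nabla P_s(h_t^p)|\le pe^{-Ks}a(t)^{-1/2}(P_s(h_t^p))^{1-1/p}$. H\"older's inequality then gives $|(n^{1/p})'(s)|\le2e^{-Ks}a(t)^{-1/2}\|\b\|_{p,\mu}$ for a.e.\ $s$. By Lemma \ref{lem:super},
$$\|h_t\|_{p,\mu}\le\|h_{t+\tau}\|_{p,\mu}+2\tau e^{K_-\tau}a(t)^{-1/2}\|\b\|_{p,\mu}.$$
Summing over partitions of $[t_0,t]$ whose mesh tends to zero, we obtain
\begin{align}\label{eq:ht}
\|h_{t_0}\|_{p,\mu}\le\|h_t\|_{p,\mu}+2\|\b\|_{p,\mu}\int_0^ta(s)^{-1/2}ds,\qquad0<t_0<t.
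\end{align}
Lemma \ref{lem:super} also gives $\|h_{t_0}\|_{p,\mu}^p\ge\int h_0^pP_{t_0}\rho\,dm$, and the right-hand side tends to $\|h_0\|^p_{p,\mu}$ as $t_0\to0$. So \eqref{eq:ht} holds for $t_0=0$.

Since $\inf P_tf\le\int f\,dm\le e^{p+1}$, we have $h_t\le\sqrt{p+1}+D/\sqrt{a(t)}$ in case (ii). In case (i), $\mathrm{Lip}(P_tf)\to0$ as $t\to\infty$, so $P_tf\to\int f\,dm$ pointwise and boundedly. Thus $\limsup_{t\to\infty}\|h_t\|_{p,\mu}\le\sqrt{p+1}$, while $\int_0^\infty a(s)^{-1/2}ds=\pi/(2\sqrt K)$. In both cases we conclude by letting $M\to\infty$.
\end{proof}

\section{Regularity of Invariant Measures}\label{sec:reg}
Throughout this section, $\mu=\rho m$ is invariant for $\b$. By Lemma \ref{lem:app} below, $\rho$ is always approximately differentiable. We set
$$\nabla\log\rho=\1_{\{\rho>0\}}\frac{\nabla\rho}\rho,\qquad\hb=\nabla\log\rho-\b,\qquad w=|\b|+|\hb|\ \ge\ |\nabla\log\rho| .$$

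\begin{thm}\label{thm:main}
Let $(X,d,m)$ be an RCD$(0,\infty)$ space.
\begin{itemize}
\item[(i)] For every $\lambda>0$, it holds that $\lambda\,\mu(|\nabla\log\rho|\ge\lambda)\le2\|\b\|_{1,\mu}$.
\item[(ii)] If $1<p<\infty$ and $|\b|\in L^p(\mu)$, then $\rho\in W^{1,1}$, $\rho^{1/p}\in W^{1,p}$ and
$$\|\hb\|_{p,\mu}\le(p^*-1)\|\b\|_{p,\mu},\qquad p\|\nabla\rho^{1/p}\|_p=\|\nabla\log\rho\|_{p,\mu}\le p^*\|\b\|_{p,\mu}.$$
\item[(iii)] If $|\b|\le\beta$ and $0<\theta<1/\beta$, then $\int e^{\theta|\nabla\log\rho|}d\mu\le2/(1-\theta\beta)$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:neg}
Let $(X,d,m)$ be an RCD$(K,\infty)$ space with $K<0$ and $\mathrm{diam}(X)\le D$. Put $\Lambda=\sqrt{|K|}+|K|D$ and let $\e>0$.
\begin{itemize}
\item[(i)] For every $\lambda>0$, it holds that $\lambda\,\mu(|\nabla\log\rho|\ge\lambda)\le(2+\e)\|\b\|_{1,\mu}+C_\e\Lambda$.
\item[(ii)] If $1<p<\infty$ and $|\b|\in L^p(\mu)$, then $\rho\in W^{1,1}$, $\rho^{1/p}\in W^{1,p}$ and
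$$\|\hb\|_{p,\mu}\le(p^*-1+\e)\|\b\|_{p,\mu}+C_{p,\e}\Lambda .$$
\end{itemize}
The constants depend only on the indicated parameters.
\end{thm}

\begin{rem}
Let a probability measure on $\R^d$ solve $\Delta\mu-\mathrm{div}(B\mu)=0$ in the sense of distributions, with $|B|\in L^p(\mu)$ and $1<p<\infty$. Then $\mu$ has a density $\rho$ (see \cite{BKRS}). By mollifying and cutting off test functions, $\mu$ is invariant for $B/2$ in the sense of Definition \ref{def:inv}. Thus $\|\nabla\rho/\rho\|_{L^p(\mu)}\le\frac{p^*}2\|B\|_{L^p(\mu)}$, which answers (Q1) in the form asked in \cite{BPS,BKS}.
\end{rem}

Until the proofs of the two theorems, $K\in\R$ is arbitrary. Fix $\kappa>K_-$ and define
\begin{align}\label{eq:rk}
F_k=\1_{\{\rho|\b|\le k\}}\rho\b,\qquad g_k=\1_{\{\rho\le k\}}\rho,\qquad r_k=R(F_k,g_k).
\end{align}
By Lemma \ref{lem:R}, $r_k\to\rho$ in $L^1$. Note that $r_k$ may change sign.

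\begin{lem}\label{lem:app}
The density $\rho$ is approximately differentiable, and $|\nabla r_k-\nabla\rho|\to0$ in $m$-measure. If $w\in L^1(\mu)$, then $\rho\in W^{1,1}$ with gradient $\nabla\rho$, and $\mu$ is invariant for $\hb$. If $w\in L^p(\mu)$ with $1<p<\infty$, then $\rho^{1/p}\in W^{1,p}$ with gradient $p^{-1}\rho^{1/p}\nabla\log\rho$.
\end{lem}
\begin{proof}
We have $\rho-r_k=R(\rho\b-F_k,\rho-g_k)$ and $J_k:=\|\rho\b-F_k\|_1+\|\rho-g_k\|_1\to0$. Lemma \ref{lem:Lusin} with $\lambda=1$ gives $v_k\to0$ in $W^{1,2}$ with $m(\rho\neq r_k+v_k)\le J_k$. This proves the first assertion.

Let $w\in L^1(\mu)$, so that $|\nabla\rho|\in L^1(m)$. By \eqref{eq:Rbd}, $\|r_k\|_{W^{1,2}}^2\le Ck$ with $C$ independent of $k$. Hence Lemma \ref{lem:Lusin} with $\lambda=k$ yields $f_k\in W^{1,2}$ with $\|f_k\|^2_{W^{1,2}}\le Ck$ and $m(f_k\ne\rho)\le J_k/k$. By the Cauchy--Schwarz inequality,
$$\int_{\{f_k\neq\rho\}}(|f_k|+|\nabla f_k|)\,dm\le C\sqrt{J_k}.$$
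Thus $f_k\to\rho$ and $\nabla f_k\to\nabla\rho$ in $L^1$. Each $f_k$ lies in $W^{1,1}$, by cutting off and using the density of Lipschitz functions in $W^{1,2}$. So $\rho\in W^{1,1}$. In particular, $\int\la\nabla\log\rho,\nabla\phi\ra d\mu=-\int\Delta\phi\,d\mu$ for admissible $\phi$. Subtracting \eqref{eq:inv} shows that $\mu$ is invariant for $\hb$.

For the last assertion, apply Lemma \ref{lem:W1p} to $(\rho+\e)^{1/p}-\e^{1/p}$, and let $\e\to0$ by dominated convergence.
\end{proof}

Let $\lambda>0$. For vectors $x,z$ in a Hilbert space, Burkholder's function is
$$u(x,z)=(\omega\wedge\lambda)^2-2|x|(\omega\wedge\lambda),\qquad\omega=|x|+|z-x| .$$
The following inequalities involve only the Gram matrix of the vectors, so they also hold a.e.\ for vector fields.

\begin{lem}\label{lem:u}
We have $-2\lambda|x|\le u(x,z)\le\lambda^2-2\lambda|x|$. If $|y|\le\lambda$, then
$$u(x,z)\le\la z-2y,z\ra+2\lambda|x-y| .$$
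\end{lem}
\begin{proof}
The lower bound is clear. The function $s\mapsto s^2-2|x|s$ increases on $[|x|,\infty)$, and its value at $\omega\ge|x|$ is $|z-x|^2-|x|^2=\la z-2x,z\ra$. This gives the upper bound, and also $u(y,z)\le\la z-2y,z\ra$ for $|y|\le\lambda$.

It remains to see that the continuous function $u(\cdot,z)$ is $2\lambda$-Lipschitz. On the convex set $\{\omega<\lambda\}$, which is empty unless $|z|<\lambda$, it equals $\la z-2x,z\ra$. Outside this set it equals $\lambda^2-2\lambda|x|$. Both expressions are $2\lambda$-Lipschitz in $x$.
\end{proof}

The following is the key estimate.

\begin{prop}\label{prop:key}
For all $\lambda,T>0$,
\begin{align}\label{eq:key}
\int_X\bigl((w\wedge\lambda)^2-2|\b|(w\wedge\lambda)\bigr)d\mu\le\lambda^2\mu(|\log\rho|\ge T)+\frac{4K_-T}\lambda\int_X\Bigl(|\b|-\frac\lambda2\Bigr)_+d\mu .
\end{align}
In particular, the left-hand side is non-positive if $K\ge0$.
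\end{prop}
\begin{proof}
Put $\Psi(r,F,Z)=r\,u(F/r,Z/r)$ for $r>0$, and $\Psi(r,F,Z)=\lambda^2r-2\lambda|F|$ for $r\le0$. By Lemma \ref{lem:u}, $\Psi$ is a continuous function of $(r,|F|,|Z-F|)$, and
\begin{align}\label{eq:Psi}
\Psi\le\lambda^2r-2\lambda|F|,\qquad|\Psi|\le\lambda^2|r|+2\lambda|F| .
\end{align}
The left-hand side of \eqref{eq:key} equals $\int\Psi(\rho,\rho\b,\nabla\rho)\,dm$.

Apply Proposition \ref{prop:trunc} to $(F,g,r)=(F_k,g_k,r_k)$ from \eqref{eq:rk}, and write $I=\int_\Omega\sigma\,dm=\int_\Omega r\,dm$. Part (iii) gives $\lambda I\le\int_\Omega|F|\,dm$, and hence
\begin{align}\label{eq:I}
I\le\frac2\lambda\int_X\Bigl(|F|-\frac{\lambda r}2\Bigr)_+dm .
\end{align}

Let $E=\{e^{-T}<\sigma<e^T\}$, and let $Q=\la\nabla\sigma-2G,\nabla\sigma\ra/\sigma$ on $E$. We test the equation $\sigma=R(G,g)$ with
$$\phi=T+\log\bigl((\sigma\vee e^{-T})\wedge e^T\bigr)\in W^{1,2},\qquad0\le\phi\le2T.$$
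Since $(g-\sigma)_+\le|g-r|+\1_\Omega r$, this gives
$$\int_EQ\,dm=\kappa\int_X(g-\sigma)\phi\,dm\le2\kappa T\bigl(I+\|g-r\|_1\bigr).$$
Using $Q\ge-|G|^2/\sigma\ge-\lambda^2\sigma$ on $E\cap\Omega$, we deduce that
\begin{align}\label{eq:Q}
\int_{E\setminus\Omega}Q\,dm\le\lambda^2I+2\kappa T\bigl(I+\|g-r\|_1\bigr).
\end{align}

On $\Omega^c$ we have $r=\sigma$ and, by locality, $\nabla r=\nabla\sigma$. By \eqref{eq:Psi} and by Lemma \ref{lem:u} with $y=G/\sigma$,
$$\Psi(r,F,\nabla r)\le\begin{cases}\lambda^2r-2\lambda|F|&\text{on }\Omega,\\ Q+2\lambda|F-G|&\text{on }E\setminus\Omega,\\ \lambda^2r_+\1_{\{r\notin(e^{-T},e^T)\}}&\text{elsewhere.}\end{cases}$$
Integrating and using \eqref{eq:Q}, we obtain
\begin{align*}
\int_X\Psi(r,F,\nabla r)\,dm&\le2\lambda\Bigl[\lambda I+\int_{\Omega^c}|F-G|\,dm-\int_\Omega|F|\,dm\Bigr]\\
&\quad+\lambda^2\int_{\{r\notin(e^{-T},e^T)\}}r_+\,dm+2\kappa T\bigl(I+\|g-r\|_1\bigr).
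\end{align*}
The square bracket is non-positive by Proposition \ref{prop:trunc} (iii). We drop it and bound the remaining $I$ by \eqref{eq:I}. The resulting inequality involves only $F_k$, $g_k$ and $r_k$.

By Lemma \ref{lem:app}, there is a subsequence along which $(r_k,F_k,\nabla r_k)\to(\rho,\rho\b,\nabla\rho)$ a.e.\ and $|r_k|+|F_k|$ has an integrable majorant. Moreover, $\|g_k-r_k\|_1\to0$. We pass to the limit by \eqref{eq:Psi} and dominated convergence, using the reverse Fatou lemma for the indicator of the closed set $\R\setminus(e^{-T},e^T)$. This proves \eqref{eq:key} with $\kappa$ in place of $K_-$. Since $\nabla\rho$ does not depend on $\kappa$, we may let $\kappa\downarrow K_-$. The last assertion follows by letting $T\to\infty$.
\end{proof}

Set $\zeta=(K_-|\log\rho|)^{1/2}$. For $\eta>0$ and a function $f\ge0$, put
$$e_\lambda(f)=\lambda^2\mu(\zeta\ge\sqrt\eta\,\lambda)+4\eta\lambda\int_X(f-\lambda/2)_+\,d\mu .$$
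Proposition \ref{prop:key}, with $T=\eta\lambda^2/K_-$ if $K<0$, gives
\begin{align}\label{eq:low}
\int_X(w\wedge\lambda)^2d\mu\le2\int_X|\b|(w\wedge\lambda)\,d\mu+e_\lambda(|\b|).
\end{align}
By Fubini's theorem, for $p>1$,
\begin{align}\label{eq:err}
\int_0^\infty\lambda^{p-3}e_\lambda(f)\,d\lambda\le C_p\bigl(\eta^{-p/2}\|\zeta\|_{p,\mu}^p+\eta\|f\|_{p,\mu}^p\bigr).
\end{align}

\begin{lem}\label{lem:Lp}
Let $1<p<\infty$ and $|\b|,\zeta\in L^p(\mu)$. Then $w\in L^p(\mu)$ and, for every $\eta>0$,
\begin{align}\label{eq:wp}
\int_Xw^p\,d\mu\le p^*\int_X|\b|w^{p-1}d\mu+C_p\bigl(\eta^{-p/2}\|\zeta\|_{p,\mu}^p+\eta\|w\|_{p,\mu}^p\bigr).
\end{align}
\end{lem}
\begin{proof}
Considering $|\b|\le\lambda$ and $|\b|>\lambda$ separately, we see that $2|\b|(w\wedge\lambda)\le\frac12(w\wedge\lambda)^2+2|\b|(|\b|\wedge\lambda)$. So \eqref{eq:low} implies
\begin{align}\label{eq:crude}
\frac12\int_X(w\wedge\lambda)^2d\mu\le2\int_X|\b|(|\b|\wedge\lambda)\,d\mu+e_\lambda(|\b|).
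\end{align}

\emph{The case $1<p<2$.} For $s\ge0$,
$$\int_0^\infty\lambda^{p-3}(s\wedge\lambda)^2d\lambda=\frac{2s^p}{p(2-p)},\qquad\int_0^\infty\lambda^{p-3}(s\wedge\lambda)\,d\lambda=\frac{s^{p-1}}{(p-1)(2-p)} .$$
Integrating \eqref{eq:crude} against $\lambda^{p-3}d\lambda$ and using \eqref{eq:err}, we get $w\in L^p(\mu)$. Integrating \eqref{eq:low} in the same way gives \eqref{eq:wp}.

\emph{The case $p=2$.} Now $e_\lambda(|\b|)\to0$ as $\lambda\to\infty$. Hence \eqref{eq:crude} gives $w\in L^2(\mu)$, and \eqref{eq:low} gives $\int w^2d\mu\le2\int|\b|w\,d\mu$. This proves \eqref{eq:wp}, and it is the same as $\|\hb\|_{2,\mu}\le\|\b\|_{2,\mu}$. By Lemma \ref{lem:app}, the roles of $\b$ and $\hb$ can be exchanged. Therefore
\begin{align}\label{eq:iso}
\|\hb\|_{2,\mu}=\|\b\|_{2,\mu}.
\end{align}

\emph{The case $p>2$.} The previous case applies, since $\mu$ is finite. Write \eqref{eq:low} for the drift $\hb$, and use \eqref{eq:iso} together with the identity
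$$(w\wedge\lambda)^2-2|\hb|(w\wedge\lambda)+|\hb|^2-|\b|^2=(w-\lambda)_+^2-2|\b|(w-\lambda)_+ .$$
We obtain
\begin{align}\label{eq:high}
\int_X(w-\lambda)_+^2\,d\mu\le2\int_X|\b|(w-\lambda)_+\,d\mu+e_\lambda(w).
\end{align}
In particular, $\frac12\int(w-\lambda)_+^2d\mu\le2\int_{\{w>\lambda\}}|\b|^2d\mu+e_\lambda(w)$. We integrate this against $\lambda^{p-3}d\lambda$ over $(0,M)$, keeping only $\lambda<(w\wedge M)/2$ on the left. With $Y_M=\int w^2(w\wedge M)^{p-2}d\mu<\infty$, H\"older's inequality gives
$$Y_M\le C_p\bigl(\|\b\|_{p,\mu}^2Y_M^{1-2/p}+\eta^{-p/2}\|\zeta\|^p_{p,\mu}+\eta Y_M\bigr).$$
Choosing $\eta$ small shows that $Y_M$ is bounded in $M$. Thus $w\in L^p(\mu)$. Finally, for arbitrary $\eta$, integrate \eqref{eq:high} against $\lambda^{p-3}d\lambda$ over $(0,\infty)$. Since
$$\int_0^s\lambda^{p-3}(s-\lambda)^2d\lambda=\frac{2s^p}{p(p-1)(p-2)},\qquad\int_0^s\lambda^{p-3}(s-\lambda)\,d\lambda=\frac{s^{p-1}}{(p-1)(p-2)},$$
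we arrive at \eqref{eq:wp}.
\end{proof}

We combine \eqref{eq:wp} with Burkholder's elementary inequality (\cite{Bur}; see also \cite{BM}): for $s,t\ge0$ and $1<p<\infty$,
$$t^p-(p^*-1)^ps^p\le p\Bigl(1-\frac1{p^*}\Bigr)^{p-1}\bigl(t-(p^*-1)s\bigr)(s+t)^{p-1}.$$
For $s=|\b|$ and $t=|\hb|$, the right-hand side is a positive multiple of $w^p-p^*|\b|w^{p-1}$. Hence, under the assumptions of Lemma \ref{lem:Lp},
\begin{align}\label{eq:final}
\|\hb\|_{p,\mu}^p\le(p^*-1)^p\|\b\|_{p,\mu}^p+C_p\eta\bigl(\|\b\|_{p,\mu}^p+\|\hb\|_{p,\mu}^p\bigr)+C_p\eta^{-p/2}\|\zeta\|_{p,\mu}^p .
\end{align}
For $p=1$, \eqref{eq:low} and Chebyshev's inequality give
\begin{align}\label{eq:weak}
\lambda\,\mu(w\ge\lambda)\le(2+4\eta)\|\b\|_{1,\mu}+\eta^{-1/2}\|\zeta\|_{1,\mu}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\zeta=0$. Letting $\eta\to0$ in \eqref{eq:weak} and \eqref{eq:final}, and using Lemma \ref{lem:app}, we obtain (i) and (ii). If $|\b|\le\beta$, then \eqref{eq:wp} with $\eta\to0$ gives $\int w^nd\mu\le n\beta\int w^{n-1}d\mu$ for integers $n\ge2$. Also, $\int w\,d\mu\le2\beta$ by \eqref{eq:iso}. Thus $\int w^nd\mu\le2\,n!\,\beta^n$ for all $n\ge0$, which implies (iii).
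\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We may normalize $m(X)=1$, since this does not change $\nabla\log\rho$. Let $1\le p<\infty$ and $0<\tau\le1$. We apply Theorem \ref{thm:log} (ii) with $t=\tau^2/|K|$, noting that $a(s)^{-1/2}\le2s^{-1/2}$ for $s\le1/|K|$. As $\rho|\log\rho|^{p/2}$ is bounded on $\{\rho\le1\}$ by a constant depending only on $p$, we get
$$\|\zeta\|_{p,\mu}\le C_p\sqrt{|K|}+2|K|D/\tau+8\tau\|\b\|_{p,\mu}.$$
Hence Lemmas \ref{lem:Lp} and \ref{lem:app} apply when $p>1$. In \eqref{eq:weak} and \eqref{eq:final}, choose first $\eta$ and then $\tau$ small in terms of $p$ and $\e$. This gives (i) and (ii).
\end{proof}

In finite dimensions we obtain the following. Recall that RCD$(K,N)$ spaces with $K>0$ are compact.

\begin{cor}\label{cor:N}
Let $(X,d,m)$ be a compact RCD$(K,N)$ space with $K\in\R$ and $1<N<\infty$. Assume that $|\b|\in L^p(\mu)$ with $1<p<\infty$.
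\begin{itemize}
\item[(i)] If $p<N$, then $\rho\in L^{N/(N-p)}\cap W^{1,N/(N+1-p)}$. In particular, if $N>2$, then $|\b|\in L^{(N+2)/2}(\mu)$ implies $\rho\in W^{1,2}$.
\item[(ii)] If $p=N$, then $\exp(c\rho^{1/(N-1)})\in L^1$ for some $c>0$.
\item[(iii)] If $p>N$, then $\rho\in W^{1,p}$, and $\rho^{1/p}$ has a version which is H\"older continuous of order $1-N/p$.
\end{itemize}
\end{cor}
\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:neg}, $v=\rho^{1/p}\in W^{1,p}$. The space is geodesic and satisfies the Bishop--Gromov inequality \cite{Stu} and a $(1,1)$-Poincar\'e inequality \cite{Raj}. The embedding theorems \cite[Theorems 5.1 and 6.1]{HK} therefore give, in the three cases, $v\in L^{Np/(N-p)}$, $\exp(cv^{N/(N-1)})\in L^1$ and $v\in C^{0,1-N/p}$. The Sobolev regularity of $\rho$ follows from $|\nabla\rho|=pv^{p-1}|\nabla v|$, H\"older's inequality and Lemma \ref{lem:W1p}.
\end{proof}

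\section{Examples}
In this section, the optimality of the constants, the exponents and the curvature assumption is examined. We use that every probability density $\rho\in W^{1,1}$ defines an invariant measure for $\b=\frac12\nabla\log\rho$.

\begin{exa}[\textbf{Optimality of the constants}]
Let $m=\gamma\,dx$ be the standard Gaussian measure on $\R^2=\mathbb C$, so that $K=1$. The density $\rho=ce^{-|x|}$ with $\b=\frac12\nabla\log\rho$ gives equality in Theorem \ref{thm:main} (i) at $\lambda=1$.

Next, let $0\ne\varphi=f+ig\in C_c^\infty(\mathbb C;\mathbb C)$ and $f_\e+ig_\e=\e\varphi(\cdot/\e)$. For small $\e>0$, put
$$\rho=c_\e(1+f_\e),\qquad\b=\frac1{2(1+f_\e)}\Bigl(\nabla f_\e+\frac{\gamma(0)}\gamma\nabla^\perp g_\e\Bigr),\qquad\nabla^\perp=(-\partial_2,\partial_1),$$
where $c_\e$ normalizes the mass. The field $\gamma(\rho\b-\frac12\nabla\rho)$ is divergence free with compact support, so $\mu$ is invariant for $\b$. Since $|\nabla f+\nabla^\perp g|=2|\bar\partial\varphi|$ and $|\nabla f-\nabla^\perp g|=2|\partial\varphi|$, we have
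$$\lim_{\e\to0}\frac{\|\hb\|_{p,\mu}}{\|\b\|_{p,\mu}}=\frac{\|\partial\varphi\|_{L^p(dx)}}{\|\bar\partial\varphi\|_{L^p(dx)}},\qquad\lim_{\e\to0}\frac{\|\nabla\log\rho\|_{p,\mu}}{\|\b\|_{p,\mu}}=\frac{\|\nabla f\|_{L^p(dx)}}{\|\bar\partial\varphi\|_{L^p(dx)}} .$$
The supremum of the first limit over $\varphi$ is the norm of the Beurling--Ahlfors transform, which is at least $p^*-1$ by Lehto \cite{Leh}. Thus the constant in \eqref{eq:main} is optimal.

Using $2|\partial\varphi|\le|\nabla f|+|\nabla g|$, and replacing $\varphi$ by $i\varphi$ if necessary, we also see that the best constant in $\|\nabla\log\rho\|_{p,\mu}\le C\|\b\|_{p,\mu}$ lies between $p^*-1$ and $p^*$. We do not determine it for $p\ne2$.
\end{exa}

\begin{exa}[\textbf{Optimality of the exponents}]
Let $\b=\frac12\nabla\log\rho$. On the Gaussian line, take $\mu=c(1+x^2)^{-(q+1)/2}dx$ with $q>p\ge1$. Then $\b\sim x/2$ and $\log\rho\sim x^2/2$ at infinity. So $|\b|\in L^p(\mu)$, while $\rho\log^{q/2}(1+\rho)\notin L^1(m)$. Hence the exponent $p/2$ in Theorem \ref{thm:log} cannot be increased.

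On the round $N$-sphere with $1<p<N$, let $\rho$ be smooth and positive away from $x_0$ and proportional to $d(x_0,\cdot)^{-\alpha}$ near $x_0$, where $0<\alpha<N-p$. Then $|\b|\in L^p(\mu)$, but $\rho\notin L^{N/\alpha}$ and $|\nabla\rho|\notin L^{N/(\alpha+1)}$. Letting $\alpha\uparrow N-p$ shows that the exponents in Corollary \ref{cor:N} (i), including $(N+2)/2$, are optimal.
\end{exa}

\begin{exa}[\textbf{Negative curvature and large diameter}]\label{ex:neg}
Let $K<0$ and $1<p<\infty$ with $p\neq2$. Take smooth $1$-periodic functions $W$ and $q>0$. The circle $\R/\ell\mathbb Z$ with $m=e^{-\ell W(x/\ell)}dx$ is an RCD$(K,\infty)$ space as soon as $W''/\ell\ge K$, hence for large $\ell$. The measure $\mu=c\,q(x/\ell)^{-1}dx=\rho m$ is invariant for $\b=\frac12((\log\rho)'+q(x/\ell))$, and $(\log\rho)'=W'(x/\ell)+O(1/\ell)$. As $\ell\to\infty$,
$$\|\b\|_{p,\mu}^p\to\frac{\int_0^1|W'+q|^pq^{-1}dx}{2^p\int_0^1q^{-1}dx},\qquad\|\hb\|_{p,\mu}^p\to\frac{\int_0^1|W'-q|^pq^{-1}dx}{2^p\int_0^1q^{-1}dx}.$$
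Let $S=\theta^{-1}\1_{[0,\theta)}-(1-\theta)^{-1}\1_{[\theta,1)}$, and choose $W'$ and $q$ as periodic mollifications of $S$ and $|S|$. As the mollification is removed, the second limit divided by the first tends to $((1-\theta)/\theta)^{2-p}$, which is unbounded for $\theta\in(0,1)$.

Multiplying $W$ and $q$ by a common constant, we obtain compact RCD$(K,\infty)$ spaces with $\|\b\|_{p,\mu}\le1$ and arbitrarily large $\|\nabla\log\rho\|_{p,\mu}$. Thus the condition $K\ge0$ in Theorem \ref{thm:main} cannot be relaxed to any negative lower bound, even at the cost of an additive constant depending on $K$ and $p$.
\end{exa}

\end{document}
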